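\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\mem}{{\ni}}
\newcommand{\coname}[1]{\llcorner #1\lrcorner}

\title{Power objects and internal homs\\ in dagger compact quantaloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jen\v{c}a and Lindenhovius that relates
power objects in a dagger compact quantaloid to the monoidal closure of its
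category of internal maps. To construct power objects, we obtain the complement
of an effect from a single dagger kernel, without orthomodular lattices or
traces. To construct internal homs, we show that every object is a pullback of
power objects and apply the Yoneda lemma. The second argument needs only two of
the five original hypotheses. We deduce that, under the hypotheses of the first
construction, the two properties are equivalent.
\end{abstract}

\tableofcontents

\section{Introduction}

Power sets can be built from sets of functions, and sets of functions can be
built from power sets. Both constructions remain available in any topos
\cite{FS,MM}. The question whether they have noncommutative versions arises in
\emph{discrete quantization}, where the category $\mathbf{Rel}$ of sets and
relations is replaced by Kornell's category $\mathbf{qRel}$ of quantum sets and
binary relations \cite{Kornell}. Kornell proved that the subcategory
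$\mathbf{qSet}$ of functions is symmetric monoidal closed, and that relations
into the monoidal unit correspond to functions into a two-element set
\cite[Theorems 9.1 and B.8]{Kornell}. Quantum power sets were then constructed in
\cite{KLM}, and quantum lower sets in \cite{JLsup}. Topos theory does not apply
to these results directly, since the monoidal product of $\mathbf{qSet}$ is not
cartesian.

In \cite{JL}, Jen\v{c}a and Lindenhovius introduced \emph{dagger compact
quantaloids} as a common setting for $\mathbf{Rel}$ and $\mathbf{qRel}$. Their
work culminates in a result with two halves \cite[Section 8]{JL}, concerning such
a quantaloid $\bR$ and its category $\bS$ of internal maps. The first half says
that, under conditions on dagger kernels, effects and partial equivalence
relations, $\bR$ has power objects if $\bS$ is monoidal closed. The second half
is a converse: $\bS$ is monoidal closed if $\bR$ has power objects, provided that
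$\bS$ has pullbacks, a terminal monoidal unit, an object of truth values, and a
form of subobject classifier. We know of no other proof of either half in this
generality. Here we give shorter proofs of both, and no result of \cite{JL} is
used in them.

The substance of the first half is that effects $X\to I$ correspond to maps
$X\to I\oplus I$. In \cite{JL}, this is reached by starting from the orthomodular
lattice of dagger kernels of Heunen and Jacobs \cite{HJ}, transferring its
structure to effects and then to all homsets, and using the trace to characterize
maps into biproducts. We observe that the inequalities defining a map already
force the complement of an effect to be unique. It then suffices to exhibit one
complement, and no lattice structure has to be identified.

The second half is proven in \cite{JL} by adapting the construction of
exponentials in \cite[Section IV.2]{MM}. The singleton map is classified, an
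evaluation morphism is constructed, and its universal property is verified by a
sequence of diagram chases. We observe instead that the naturality square of the
singleton map at itself is a pullback, in every dagger quantaloid with power
objects. Internal homs into power objects exist by compactness, so the Yoneda
lemma supplies all other internal homs. The terminal unit, the object of truth
values and the subobject classifier are not needed.

Several ingredients are borrowed. The strategy of presenting each object as a
limit of objects that can be exponentiated is classical for topoi; it is the
method of \emph{baseable} objects of Freyd and Scedrov
\cite[Sections 1.8--1.9]{FS}. The equalizer form of our pullback square is known
in programming semantics as Moggi's \emph{equalizing requirement}
\cite{Moggi,Fuhrmann}. Our contribution on this side is that the requirement
follows from the order and the dagger alone. From \cite{JL} we take the formula
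for the complement of an effect, the idea of applying the hypothesis on partial
equivalence relations to morphisms of the form $f^\dag f$, and the formal step in
Lemma \ref{lem:formal}, which we merely condense.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:maps}, we
give two criteria for a morphism to be a map, and we construct the object of
truth values. In Section \ref{sec:power}, we state and prove the main theorem.
Section \ref{sec:consequences} is not needed for that proof. There we combine the
two halves into an equivalence, and we recover the lower set functor of
\cite{JL}.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{JL}. We write $gf$ for the composite $g\circ f$.

\subsection{Dagger quantaloids}

A \emph{quantaloid} is a category whose homsets are complete lattices and whose
composition preserves suprema in each argument. The least element of any homset
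is written $\bot$; any composite with $\bot$ equals $\bot$. A \emph{dagger
quantaloid} is a quantaloid with an involutive contravariant functor $(-)^\dag$
that fixes objects and is monotone on homsets. The dagger then preserves suprema
and infima.

\begin{definition}
A morphism $f:X\to Y$ in a dagger quantaloid $\bR$ is
\begin{itemize}
\item a \emph{map} if $\id_X\leq f^\dag f$ and $ff^\dag\leq\id_Y$;
\item a \emph{dagger mono} if $f^\dag f=\id_X$;
\item a \emph{$\bot$-mono} if $fx=\bot$ implies $x=\bot$ for all $x:Z\to X$;
\item a \emph{partial equivalence relation (PER)} if $X=Y$, $f^\dag=f$ and
$ff\leq f$.
\end{itemize}
The maps form a subcategory $\Maps(\bR)$ containing all objects. We say that
$\bR$ \emph{has power objects} if the inclusion $\Maps(\bR)\to\bR$ has a right
adjoint.
\end{definition}

\subsection{Compact structure}

In a compact closed category $(\bR,\otimes,I)$, let $X^*$ be the dual of $X$ and
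let $\epsilon_X:X\otimes X^*\to I$ be the counit. The \emph{coname} of
$v:A\to X$ is $\coname v=\epsilon_X(v\otimes\id_{X^*})$. We use the following two
standard bijections \cite{KL}, both natural in $A$:
\begin{align}
\bR(A,X)&\cong\bR(A\otimes X^*,I),\qquad v\mapsto\coname v,\label{eq:coname}\\
\bR(A\otimes X,W)&\cong\bR(A,X^*\otimes W).\label{eq:curry}
\end{align}

A \emph{dagger compact quantaloid} is a dagger quantaloid that is also a dagger
compact category \cite{HV}, with $\otimes$ preserving suprema in each argument.
Morphisms $X\to I$ are called \emph{effects}, and morphisms $I\to I$ are called
\emph{scalars}. The quantaloid is \emph{affine} if $\id_I$ is its greatest
scalar.

Since $\otimes$ is monotone and commutes with the dagger, the monoidal product of
two maps is a map. The associator, unitors and symmetry are unitary, so they and
their inverses are maps. Thus $\bS=\Maps(\bR)$ is a symmetric monoidal
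subcategory of $\bR$. It is \emph{closed} if each functor $\bS(-\otimes X,Y)$ is
representable. In that case we write $[X,Y]$ for the representing object and
$\Eval:[X,Y]\otimes X\to Y$ for the evaluation.

\subsection{Dagger kernels and biproducts}

Let $\bR$ be a dagger quantaloid with a zero object; its zero morphisms are then
the morphisms $\bot$. A \emph{dagger kernel} of $f:X\to Y$ is a dagger mono
$k:K\to X$ with $fk=\bot$ through which every $x$ with $fx=\bot$ factors. Because
$k^\dag k=\id_K$, the last condition amounts to
\begin{equation}\label{eq:kernel}
fx=\bot\quad\Longrightarrow\quad x=kk^\dag x.
\end{equation}
We say that $\bR$ \emph{has dagger kernels} if every morphism has one. In
\cite{JL} this is not demanded of $\bot$-monos. That makes no difference here,
because $0\to X$ is a dagger kernel of every $\bot$-mono with domain $X$.

The \emph{dagger biproduct} $\Omega=I\oplus I$ is a product whose projections
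$p_0,p_1:\Omega\to I$ satisfy $p_0p_0^\dag=p_1p_1^\dag=\id_I$ and
$p_0p_1^\dag=p_1p_0^\dag=\bot$. Composing with the projections shows that the
morphism $X\to\Omega$ with components $s$ and $r$ is
$\langle s,r\rangle=p_0^\dag s\vee p_1^\dag r$. In particular,
$\id_\Omega=p_0^\dag p_0\vee p_1^\dag p_1$.

We will refer to the following conditions on a dagger compact quantaloid $\bR$:
\begin{itemize}
\item[(A1)] $\bR$ has a zero object and dagger kernels;
\item[(A2)] every $\bot$-monic PER $p$ is an equivalence relation, i.e.,
satisfies $\id\leq p$;
\item[(A3)] $\bR$ is affine, and every object has a $\bot$-monic effect;
\item[(A4)] the dagger biproduct $\Omega=I\oplus I$ exists.
\end{itemize}

\section{Internal maps}\label{sec:maps}

\subsection{Two criteria}

Each half of the main theorem rests on one criterion for being a map.

\begin{lemma}\label{lem:cancel}
Let $\bR$ be a dagger quantaloid, and let $m:Y\to W$ be a map that has a left
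inverse in $\bR$. If $r:Z\to Y$ is a morphism such that $mr$ is a map, then $r$
is a map.
\end{lemma}
\begin{proof}
Let $lm=\id_Y$. Then $m^\dag=lmm^\dag\leq l$, so
$\id_Y\leq m^\dag m\leq lm=\id_Y$. Thus $m^\dag m=\id_Y$, whence
\[
r^\dag r=(mr)^\dag(mr)\geq\id_Z,\qquad
rr^\dag=m^\dag(mr)(mr)^\dag m\leq m^\dag m=\id_Y.\qedhere
\]
\end{proof}

The use of the kernel in the next proof is the usual nondegeneracy argument, cf.\
\cite[Lemma 2.49]{HV}.

\begin{lemma}\label{lem:total}
Assume (A1) and (A2). Then every $\bot$-mono $f:X\to Y$ with $ff^\dag\leq\id_Y$
is a map.
\end{lemma}
\begin{proof}
The morphism $p=f^\dag f$ is a PER, since $p^\dag=p$ and
$pp=f^\dag(ff^\dag)f\leq p$. Let $k$ be a dagger kernel of $f^\dag$. If
$px=\bot$, then (\ref{eq:kernel}) gives
$fx=kk^\dag fx=k(f^\dag k)^\dag x=\bot$, so $x=\bot$. Hence $p$ is a $\bot$-mono,
and $\id_X\leq p$ by (A2).
\end{proof}

\subsection{The object of truth values}

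\begin{proposition}\label{prop:truth}
Assume (A1)--(A4). Then for each object $X$, the function
\[
\Maps(\bR)(X,\Omega)\to\bR(X,I),\qquad f\mapsto p_1f
\]
is a bijection.
\end{proposition}
\begin{proof}
Let $f=\langle s,r\rangle:X\to\Omega$ be any morphism. Then
$f^\dag f=s^\dag s\vee r^\dag r$, and
\begin{equation}\label{eq:orth}
ff^\dag\leq\id_\Omega\quad\Longleftrightarrow\quad sr^\dag=\bot.
\end{equation}
Indeed, the left-hand side gives
$sr^\dag=p_0ff^\dag p_1^\dag\leq p_0p_1^\dag=\bot$. The right-hand side gives
$ff^\dag=p_0^\dag(ss^\dag)p_0\vee p_1^\dag(rr^\dag)p_1$, which is below
$\id_\Omega$ because $\bR$ is affine.

For injectivity, let $\langle s,r\rangle$ and $\langle t,r\rangle$ be maps. Then
$tr^\dag=\bot$ by (\ref{eq:orth}), and $ts^\dag\leq\id_I$, so
\[
t\leq t(s^\dag s\vee r^\dag r)=(ts^\dag)s\vee(tr^\dag)r\leq s.
\]
By symmetry, $s=t$.

For surjectivity, let $r:X\to I$ have dagger kernel $k:K\to X$, and choose a
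$\bot$-monic effect $e:K\to I$. Put $f=\langle ek^\dag,r\rangle$. Since
$ek^\dag r^\dag=e(rk)^\dag=\bot$, we have $ff^\dag\leq\id_\Omega$ by
(\ref{eq:orth}). Suppose that $fx=\bot$. Then $ek^\dag x=\bot$, so
$k^\dag x=\bot$. Also $rx=\bot$, so $x=kk^\dag x=\bot$ by (\ref{eq:kernel}). Thus
$f$ is a $\bot$-mono. By Lemma \ref{lem:total} it is a map, and $p_1f=r$.
\end{proof}

\section{Power objects}\label{sec:power}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(\bR,\otimes,I)$ be a dagger compact quantaloid, and let $\bS=\Maps(\bR)$.
\begin{itemize}
\item[(a)] If $\bR$ satisfies (A1)--(A4) and $\bS$ is closed, then $\bR$ has
power objects. The right adjoint is given on objects by $P(X)=[X^*,\Omega]$, and
the $X$-component of the counit is the unique morphism $\mem_X:P(X)\to X$ with
$\coname{\mem_X}=p_1\Eval$.
\item[(b)] If $\bR$ has power objects, and $\bS$ has pullbacks or has equalizers,
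then $\bS$ is closed.
\end{itemize}
\end{theorem}

Part (a) is the existence result for power objects in \cite[Section 8]{JL}, where
all small dagger biproducts are assumed instead of only $0$ and $I\oplus I$. Part
(b) contains the main theorem on internal homs in that section. Besides power
objects and pullbacks, that theorem assumes that $I$ is terminal in $\bS$; that
there is a map $\mathrm{true}:I\to\Omega$, for some object $\Omega$, such that
$f\mapsto\mathrm{true}^\dag f$ is a bijection $\bS(X,\Omega)\to\bR(X,I)$ for each
$X$; and that each subobject in $\bS$ is the pullback of $\mathrm{true}$ along a
unique morphism that is classical in the sense of \cite{JL}.

\subsection{Construction of power objects}

What remains of (a) is formal. We prove this step in the generality in which it
is stated in \cite[Section 8]{JL}; the argument goes back to
\cite[Theorem 9.2]{KLM}.

\begin{lemma}\label{lem:formal}
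Let $E:\bS\to\bR$ be a strict monoidal functor from a symmetric monoidal closed
category to a compact closed category. Assume that $E$ is bijective on objects,
and identify objects along $E$. Let $\omega:\Omega\to I$ be a morphism of $\bR$
such that $f\mapsto\omega E(f)$ is a bijection $\bS(A,\Omega)\to\bR(A,I)$ for
each $A$. Then $E$ has a right adjoint $P$ with $P(X)=[X^*,\Omega]$, whose counit
is determined by $\coname{\mem_X}=\omega E(\Eval)$.
\end{lemma}
\begin{proof}
By (\ref{eq:coname}), the equation defines a unique morphism $\mem_X:P(X)\to X$.
For each $h\in\bS(A,P(X))$, we have
\[
\coname{\mem_XE(h)}=\coname{\mem_X}\big(E(h)\otimes\id_{X^*}\big)
=\omega E\big(\Eval(h\otimes\id_{X^*})\big).
\]
Hence $h\mapsto\mem_XE(h)$ is the composite of the bijections
\[
\bS(A,[X^*,\Omega])\cong\bS(A\otimes X^*,\Omega)\cong\bR(A\otimes X^*,I)
\cong\bR(A,X).
\]
So $\mem_X$ has the universal property of a counit.
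\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:truth}, Lemma \ref{lem:formal} applies to the inclusion
$\bS\to\bR$ with $\omega=p_1$.
\end{proof}

\subsection{Construction of internal homs}

Suppose that the inclusion $\bS\to\bR$ has a right adjoint $P$, with unit $\eta$
and counit $\mem$. Thus $\eta_Y:Y\to PY$ is a map with $\mem_Y\eta_Y=\id_Y$, and
a map $f$ into $PY$ is determined by $\mem_Yf$. The next lemma does not involve
the monoidal structure.

\begin{lemma}\label{lem:square}
For each object $Y$, the square
\[
\begin{tikzcd}
Y\ar{r}{\eta_Y}\ar{d}[swap]{\eta_Y} & PY\ar{d}{P\eta_Y}\\
PY\ar{r}[swap]{\eta_{PY}} & PPY
\end{tikzcd}
\]
is a pullback in $\bS$. In particular, $\eta_Y$ is the equalizer of $\eta_{PY}$
and $P\eta_Y$.
\end{lemma}
\begin{proof}
The square commutes by naturality of $\eta$. Let $f,g:Z\to PY$ be maps with
$\eta_{PY}f=(P\eta_Y)g$, and put $r=\mem_Yg$. By naturality of $\mem$,
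\[
f=\mem_{PY}\eta_{PY}f=\mem_{PY}(P\eta_Y)g=\eta_Y\mem_Yg=\eta_Yr.
\]
Since $\eta_Y$ has a left inverse, $r$ is a map by Lemma \ref{lem:cancel}, and it
is the only morphism with $f=\eta_Yr$. Finally, $\mem_Yf=r=\mem_Yg$, so $g=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix an object $X$, and write $F_Y=\bS(-\otimes X,Y)$. For each object $W$, the
adjunction and (\ref{eq:curry}) give bijections
\[
\bS(Z\otimes X,PW)\cong\bR(Z\otimes X,W)\cong\bR(Z,X^*\otimes W)
\cong\bS\big(Z,P(X^*\otimes W)\big),
\]
natural in $Z\in\bS$. So $F_{PW}$ is represented by $P(X^*\otimes W)$.

Now let $Y$ be any object. Each functor $\bS(Z\otimes X,-)$ preserves limits.
Hence, by Lemma \ref{lem:square}, $F_Y$ is both the pullback and the equalizer of
two natural transformations $F_{PY}\rightrightarrows F_{PPY}$. By the Yoneda
lemma, these transformations are induced by two maps
\[
P(X^*\otimes Y)\rightrightarrows P(X^*\otimes PY).
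\]
The Yoneda embedding preserves limits, so the pullback or the equalizer of these
two maps, whichever exists in $\bS$, represents $F_Y$.
\end{proof}

\begin{example}
The hypotheses that we removed from (b) can fail. Let $\bR$ be the quantaloid of
sets and $[0,1]$-valued relations, composed by suprema of products. If $f$ is a
map, then $ff^\dag\leq\id$ says that each $f(x,-)$ has at most one nonzero value,
and $\id\leq f^\dag f$ says that it attains the value $1$. So $\bS$ is the
category of sets, and $\bR$ has power objects $PY=[0,1]^Y$. Thus (b) applies.
However, for maps $\mathrm{true}$ and $f$, the effect $\mathrm{true}^\dag f$
takes only the values $0$ and $1$, so the scalar $\frac12$ is never of this form.
\end{example}

\section{Consequences}\label{sec:consequences}

\subsection{Equalizers of maps}

Under (A1) and (A2), the limits needed in Theorem \ref{thm:main}(b) exist
automatically. The construction imitates that of equalizers of maps in a tabular
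allegory \cite{FS}.

\begin{proposition}\label{prop:equalizers}
Assume (A1) and (A2). Then $\Maps(\bR)$ has equalizers.
\end{proposition}
\begin{proof}
Let $f,g:X\to Y$ be maps, and put $e=\id_X\wedge f^\dag g\wedge g^\dag f$, so
that $e^\dag=e$. Let $k$ be a dagger kernel of $e$, let $m$ be a dagger kernel of
$k^\dag$, and put $u=em$. Since $k^\dag e=(ek)^\dag=\bot$, we have $e=mm^\dag e$
by (\ref{eq:kernel}). Hence $uu^\dag=ee\leq e\leq\id_X$. If $ux=\bot$, then
$mx=kk^\dag mx=\bot$, so $x=\bot$. By Lemma \ref{lem:total}, $u$ is a map. As
$u^\dag u\leq m^\dag m=\id$, it is also a dagger mono.

We have $fu=fuu^\dag u\leq feu\leq ff^\dag gu\leq gu$, so $fu=gu$ by symmetry.
Let $h$ be any map with $fh=gh$. Then
$hh^\dag\leq f^\dag fhh^\dag=f^\dag ghh^\dag\leq f^\dag g$, and likewise
$hh^\dag\leq g^\dag f$. Hence $hh^\dag\leq e$, and
\[
h\leq hh^\dag hh^\dag h\leq eeh=uu^\dag h\leq h.
\]
So $h=u(u^\dag h)$, where $u^\dag h$ is a map by Lemma \ref{lem:cancel}. The
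factorization is unique because $u$ is monic.
\end{proof}

\begin{corollary}\label{cor:equivalence}
A dagger compact quantaloid satisfying (A1)--(A4) has power objects if and only
if its category of maps is closed.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main}, using Proposition \ref{prop:equalizers} for part
(b).
\end{proof}

\subsection{Lower sets}

The ordered version of Theorem \ref{thm:main}(a) in \cite[Section 8]{JL} follows
in the same way. We recall the definitions. A \emph{preordered object} is an
object $X$ with a morphism $c_X:X\to X$ such that $\id_X\leq c_X$ and
$c_Xc_X\leq c_X$. Write $d_X=c_X^\dag$ for the opposite preorder. A map
$f:X\to Y$ is \emph{monotone} if $fc_Xf^\dag\leq c_Y$. Taking daggers and using
that $f$ is a map, this is equivalent to $fd_X\leq d_Yf$. A \emph{monotone
relation} is a morphism $v:X\to Y$ with $d_Yvd_X=v$. Monotone maps and monotone
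relations form categories $\mathrm{PreOrd}(\bR)$ and $\mathrm{MonRel}(\bR)$, and
$f\mapsto f_\diamond=d_Yf$ is a functor from the former to the latter. Monoidal
products, duals and $\Omega$ are preordered by
\[
d_{X\otimes Y}=d_X\otimes d_Y,\qquad d_{X^*}=d_X^*,\qquad
d_\Omega=\id_\Omega\vee p_0^\dag p_1.
\]

\begin{corollary}
Let $\bR$ be a dagger compact quantaloid satisfying (A1)--(A4). If
$\mathrm{PreOrd}(\bR)$ is closed, then $(-)_\diamond$ has a right adjoint $D$
with $D(X)=[X^*,\Omega]$, whose counit is determined by
$\coname{\mem_X}=p_1\Eval$. Here the internal hom and the evaluation are those of
$\mathrm{PreOrd}(\bR)$.
\end{corollary}
\begin{proof}
Comparing components, a map $\langle s,r\rangle:A\to\Omega$ is monotone if and
only if $sd_A\leq s\vee r$ and $rd_A\leq r$. The first inequality always holds,
because every effect $t$ on $A$ satisfies
$t\leq t(s^\dag s\vee r^\dag r)\leq s\vee r$. So Proposition \ref{prop:truth}
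restricts to a bijection between monotone maps $A\to\Omega$ and effects $r$ with
$rd_A=r$.

The standard identity $\epsilon_X(\id_X\otimes d_X^*)=\epsilon_X(d_X\otimes
\id_{X^*})$ gives $\coname v\,d_{A\otimes X^*}=\coname{d_Xvd_A}$ for each
$v:A\to X$. So (\ref{eq:coname}) restricts to a bijection between monotone
relations $A\to X$ and effects $r$ with $rd_{A\otimes X^*}=r$. We obtain
bijections
\[
\mathrm{PreOrd}(\bR)(A,[X^*,\Omega])\cong\mathrm{PreOrd}(\bR)(A\otimes X^*,\Omega)
\cong\mathrm{MonRel}(\bR)(A,X).
\]
Let $\mem_X$ be the image of the identity on $[X^*,\Omega]$. The image of an
arbitrary $h$ has coname $p_1\Eval(h\otimes\id_{X^*})=\coname{\mem_Xh}$, so it
equals $\mem_Xh=\mem_Xh_\diamond$. Hence $\mem_X$ has the universal property of a
counit.
\end{proof}

\section{Conclusions and future work}

Both halves of the theorem of Jen\v{c}a and Lindenhovius come down to recognizing
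when a morphism is a map, by Lemma \ref{lem:total} in one direction and by Lemma
\ref{lem:cancel} in the other. Compactness enters only through the bijections
(\ref{eq:coname}) and (\ref{eq:curry}). For the quantum analogue of power
allegories that is asked for in \cite{JL}, Corollary \ref{cor:equivalence} shows
that, given (A1)--(A4), either power objects or internal homs may be taken as
primitive. We have not determined whether the assumption of pullbacks or
equalizers in Theorem \ref{thm:main}(b) can be omitted for arbitrary dagger
compact quantaloids.

\end{document}
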